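\documentclass[12pt]{article}
\usepackage{amssymb, amsmath}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Obs}[The]{Observation}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\ip}[2]{\langle\langle #1,\,#2\rangle\rangle}

\begin{document}

\begin{center}
{\Large\bf Small Torsion and Degeneration at $E_1$\\[0.5ex] of the Fr\"olicher Spectral Sequence}
\end{center}

\begin{center}
Claude. Autonomous unpublished manuscript
\end{center}

\vspace{1ex}

\noindent {\small {\bf Abstract.} We give a short proof of Popovici's theorem that the Fr\"olicher spectral sequence of a compact complex manifold degenerates at $E_2$ in the presence of an SKT metric whose torsion is at most a third of the spectral gap of $\Delta'+\Delta''$. Beyond classical Hodge theory, the proof uses only one first-order commutation relation and the Pythagorean theorem. It gives degeneration at $E_1$, dispenses with the SKT assumption and allows any constant less than $1$ in place of $1/3$. By a separate short argument, we show that the metrics satisfying the original hypotheses are exactly the K\"ahler metrics.}

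\vspace{1ex}

\section{Introduction}\label{section:introduction}

This paper gives a simpler proof, and a stronger form, of the main degeneration theorem of Popovici's work [Pop16]. We first state the results and then compare the argument with earlier ones.

\vspace{2ex}

Fix a compact Hermitian manifold $(X,\,\omega)$ of complex dimension $n\geq 1$. Norms $\|\cdot\|$ and adjoints refer to the $L^2$ inner product $\ip{\cdot}{\cdot}$ of $\omega$, brackets are graded commutators, and all forms are smooth. We put
$$L:=\omega\wedge\cdot, \quad \Lambda:=L^{\star}, \quad \tau:=[\Lambda,\,\partial\omega\wedge\cdot], \quad \Delta':=[\partial,\,\partial^{\star}], \quad \Delta'':=[\bar\partial,\,\bar\partial^{\star}].$$
The metric is called {\it SKT} if $\partial\bar\partial\omega=0$. The {\it spectral gap} $\rho^{p,\,q}$ is the least positive eigenvalue of $\Delta'+\Delta''$ on $(p,\,q)$-forms. The size of the torsion is measured in [Pop16] by the supremum $C^{p,\,q}$, over all $(p,\,q)$-forms $u$ with $\|u\|=1$, of
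$$\ip{Z_{\omega}u}{u} = \|\tau u\|^2 + \|\tau^{\star}u\|^2 + \|\partial\omega\wedge u\|^2 + \|(\partial\omega\wedge\cdot)^{\star}u\|^2,$$
where $Z_{\omega}:=[\tau,\,\tau^{\star}] + [\partial\omega\wedge\cdot,\,(\partial\omega\wedge\cdot)^{\star}]$. The result we set out to reprove is the following.

\begin{The}\label{The:Popovici} {\rm ([Pop16, Theorem 1.2, restated as Theorem 5.4])} Suppose that $\omega$ is SKT and that $C^{p,\,q}\leq\frac{1}{3}\,\rho^{p,\,q}$ for $0\leq p,q\leq n$. Then $E_2(X)=E_{\infty}(X)$ in the Fr\"olicher spectral sequence.
\end{The}

Our first result needs no assumption on $\partial\bar\partial\omega$ and tests the torsion on harmonic forms only.

\begin{The}\label{The:E1} Let $(X,\,\omega)$ be any compact Hermitian manifold. For a bidegree $(p,\,q)$, consider the condition
\begin{equation}\label{eqn:hypothesis}
\|\tau u\|^2 + \|\tau^{\star}u\|^2 < \rho^{p,\,q}\,\|u\|^2 \hspace{3ex} \mbox{for every non-zero $(p,\,q)$-form}\hspace{1ex} u\in\ker\Delta''.
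\end{equation}

\noindent $(i)$\, If (\ref{eqn:hypothesis}) holds in bidegree $(p,\,q)$, then $\ker\Delta''\subset\ker\Delta'$ in that bidegree.

\noindent $(ii)$\, If (\ref{eqn:hypothesis}) holds in all bidegrees, the Fr\"olicher spectral sequence of $X$ {\bf degenerates at $E_1$}.
\end{The}

Theorem \ref{The:Popovici} follows at once. Indeed, under its hypothesis the l.h.s. of (\ref{eqn:hypothesis}) is at most $C^{p,\,q}\,\|u\|^2\leq\frac{1}{3}\,\rho^{p,\,q}\,\|u\|^2$, and degeneration at $E_1$ implies degeneration at $E_2$.

Our second result describes what the SKT assumption adds to the smallness of the torsion.

\begin{The}\label{The:Kaehler} An SKT metric on a compact complex manifold which satisfies $C^{1,\,1}<\rho^{1,\,1}$ is {\bf K\"ahler}.
\end{The}

Since $Z_{\omega}=0$ when $d\omega=0$, the metrics to which Theorem \ref{The:Popovici} applies are precisely the K\"ahler ones. Theorem \ref{The:E1} also applies to some non-K\"ahler metrics (Example \ref{Ex:P2}).

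\vspace{2ex}

The only earlier proof of Theorem \ref{The:Popovici} that we know of is the original one. It constructs a pseudo-differential Laplacian $\widetilde\Delta$, proves a three-space decomposition for it and identifies its kernel with $E_2$ ([Pop16, \S 3]). It then bounds the De Rham Laplacian on pure-type forms by a multiple of $\widetilde\Delta$, through a chain of operator inequalities with three auxiliary constants ([Pop16, Lemmas 5.1--5.3]). These rest on Demailly's refined Bochner--Kodaira--Nakano identity, whose $\partial\bar\partial\omega$ term is the reason for the SKT assumption.

We use none of these steps. They are replaced by the observation that, when $\Delta''u=0$, the forms $-\partial u$ and $-\partial^{\star}u$ are orthogonal projections of $\tau u$ and $\tau^{\star}u$. Given the textbook facts listed in \S\ref{section:review}, {\bf the whole proof is \S\ref{subsection:proof}}. The rest of the paper consists of complements, including a brief treatment in \S\ref{section:E2} of the Hodge isomorphism and of the foliated theorem of [Pop16].

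\vspace{2ex}

The commutation relation we use is due to Demailly [Dem84]. The closest precedents for our argument are in [Pop16] itself. Its Remark 5.7 derives degeneration at $E_1$ from the inclusion $\ker\Delta''\subset\ker\Delta'$, obtained there for SKT metrics satisfying an exact torsion identity. Its \S 9.2 compares a torsion term on $\Delta''$-harmonic forms with the spectral gap of $\Delta'$, again for SKT metrics and through the Bochner--Kodaira--Nakano identity. Later, Popovici [Pop19] used adiabatic limits to prove degeneration at $E_2$, without the SKT assumption, when $\tau$ and $\tau^{\star}$ vanish on $\Delta''$-harmonic forms. Corollary \ref{Cor:Pop19} improves this to $E_1$. Wilson [Wil19] applied Demailly's relations to the forms in $\ker(\Delta'+\Delta'')$ that are annihilated by all the torsion operators. Finally, the SKT condition alone does not imply degeneration at $E_2$, by examples of Latorre--Ugarte--Villacampa [LUV22] and Kasuya--Stelzig [KS23].

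\section{Review of standard material}\label{section:review}

We need four classical facts, valid on every compact Hermitian manifold. A general reference is [Dem97].

\vspace{1ex}

\noindent {\bf (a) The Hodge theorem.} The space $\Hc^{p,\,q}:=\ker\Delta''=\ker\bar\partial\cap\ker\bar\partial^{\star}$ of harmonic $(p,\,q)$-forms is finite-dimensional. It contains exactly one representative of each class in $E_1^{p,\,q}=H^{p,\,q}_{\bar\partial}(X,\,\C)$.

\vspace{1ex}

\noindent {\bf (b) The spectral gap.} The operator $\Delta'+\Delta''$ is elliptic, self-adjoint and non-negative. Its kernel on $(p,\,q)$-forms is $\Kc^{p,\,q}:=\Hc^{p,\,q}\cap\ker\Delta'$, which consists of $d$-closed forms. Expansion in eigenforms gives
\begin{equation}\label{eqn:gap}
\rho^{p,\,q}\,\|u\|^2\leq\ip{(\Delta'+\Delta'')u}{u} \hspace{3ex} \mbox{for every $(p,\,q)$-form}\hspace{1ex} u\perp\Kc^{p,\,q}.
\end{equation}

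\noindent {\bf (c) The Fr\"olicher differentials.} Each $d_r$ is induced by $d$, so a $d$-closed $(p,\,q)$-form defines, for every $r\geq 1$, a class in $E_r^{p,\,q}$ on which $d_r$ vanishes. If all Dolbeault classes have $d$-closed representatives, it follows by induction on $r$ that $d_r=0$ for all $r\geq 1$, i.e. that $E_1(X)=E_{\infty}(X)$.

\vspace{1ex}

\noindent {\bf (d) The commutation relation.} The Hermitian version of the basic K\"ahler identity and its adjoint read ([Dem84], [Dem97, VII, \S 1]):
\begin{equation}\label{eqn:commutation}
\partial+\tau = -i\,[\bar\partial^{\star},\,L], \hspace{6ex} \partial^{\star}+\tau^{\star} = i\,[\Lambda,\,\bar\partial].
\end{equation}
These are local identities which hold for every Hermitian metric.

\section{A sufficient metric condition for degeneration at $E_1$}\label{section:E1}

\subsection{Proof of Theorems \ref{The:Popovici} and \ref{The:E1}}\label{subsection:proof}

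\begin{Lem}\label{Lem:Pythagoras} If $\Delta''u=0$, then $\|\partial u\|\leq\|\tau u\|$ and $\|\partial^{\star}u\|\leq\|\tau^{\star}u\|$.
\end{Lem}

\noindent {\it Proof.} Since $\bar\partial u=0$ and $\bar\partial^{\star}u=0$, the relations (\ref{eqn:commutation}) give
$$-\tau u = \partial u + i\,\bar\partial^{\star}Lu, \hspace{6ex} -\tau^{\star}u = \partial^{\star}u + i\,\bar\partial\Lambda u.$$
The first sum is orthogonal because $\bar\partial\partial u=-\partial\bar\partial u=0$. The second is orthogonal because $\bar\partial^{\star}\partial^{\star}u=-\partial^{\star}\bar\partial^{\star}u=0$. The Pythagorean theorem gives both inequalities. \hfill $\Box$

\vspace{2ex}

\noindent {\it Proof of Theorem \ref{The:E1}.} $(i)$\, If $\Kc^{p,\,q}$ were a proper subspace of the finite-dimensional space $\Hc^{p,\,q}$, some non-zero $u\in\Hc^{p,\,q}$ would be orthogonal to it. Using in turn (\ref{eqn:gap}), the equation $\Delta''u=0$ and Lemma \ref{Lem:Pythagoras}, we would get
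$$\rho^{p,\,q}\,\|u\|^2 \leq \ip{(\Delta'+\Delta'')u}{u} = \|\partial u\|^2+\|\partial^{\star}u\|^2 \leq \|\tau u\|^2+\|\tau^{\star}u\|^2,$$
which contradicts (\ref{eqn:hypothesis}). Hence $\Hc^{p,\,q}=\Kc^{p,\,q}$.

$(ii)$\, By $(i)$, the harmonic representative of every Dolbeault class is $d$-closed. So $E_1(X)=E_{\infty}(X)$ by \S\ref{section:review}(c). \hfill $\Box$

\vspace{2ex}

As explained in the Introduction, this also proves Theorem \ref{The:Popovici}.

\subsection{The scope of hypothesis (\ref{eqn:hypothesis})}\label{subsection:scope}

The hypothesis of the next statement is that of [Pop19, Theorem 1.2], where the conclusion is degeneration at $E_2$.

\begin{Cor}\label{Cor:Pop19} If $\ker\Delta''\subset\ker\,[\tau,\,\tau^{\star}]$ in degrees $1,\dots ,n$, then $E_1(X)=E_{\infty}(X)$.
\end{Cor}

\noindent {\it Proof.} For $1\leq p+q\leq n$, the l.h.s. of (\ref{eqn:hypothesis}) vanishes, so $\Hc^{p,\,q}=\Kc^{p,\,q}$. This equality also holds for $p=q=0$, as holomorphic functions on $X$ are locally constant. If $\star$ is the Hodge star operator, the bijection $u\mapsto\star\bar{u}$ from $(p,\,q)$-forms to $(n-p,\,n-q)$-forms commutes with both $\Delta'$ and $\Delta''$. Thus $\Hc^{p,\,q}=\Kc^{p,\,q}$ in all bidegrees and \S\ref{section:review}(c) applies. \hfill $\Box$

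\begin{Ex}\label{Ex:P2} There are non-SKT metrics that satisfy (\ref{eqn:hypothesis}) in all bidegrees.
\end{Ex}

\noindent {\it Proof.} Let $\omega_0$ be the Fubini--Study metric on $\Proj^2$ and put $\omega_t:=e^{tf}\omega_0$, with $f$ real, smooth and non-constant. For $t\neq 0$, the form $\partial\bar\partial\omega_t=\partial\bar\partial e^{tf}\wedge\omega_0$ is non-zero by the maximum principle.

Since $\star$ is conformally invariant on $2$-forms, the pure-type forms $1$, $\omega_0$, $\omega_t^2$ are closed and co-closed for $\omega_t$. So they lie in the kernel of the corresponding operator $\Delta'+\Delta''$, and they span it because the Hodge numbers of $\Proj^2$ add up to $3$. Thus $\dim\Kc^{p,\,q}$ is independent of $t$, and $\rho^{p,\,q}$ is continuous in $t$ by the min-max principle. As $\tau$ tends to $0$ uniformly when $t\to 0$, (\ref{eqn:hypothesis}) holds for small $t$. \hfill $\Box$

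\vspace{2ex}

We leave open whether (\ref{eqn:hypothesis}) can hold in all bidegrees on a manifold with no K\"ahler metric.

\begin{Ex}\label{Ex:Iwasawa} Part $(i)$ of Theorem \ref{The:E1} becomes false if equality is allowed in (\ref{eqn:hypothesis}).
\end{Ex}

\noindent {\it Proof.} The Iwasawa manifold has an invariant holomorphic coframe $\alpha,\beta,\gamma$ with $d\alpha=d\beta=0$ and $d\gamma=-\alpha\wedge\beta$. For $0<t\leq 1$, put $(e_1,\,e_2,\,e_3):=(\alpha,\,\beta,\,t\gamma)$ and $\omega_t:=i\sum e_j\wedge\bar{e}_j$. Then $\partial\omega_t=-it\,e_1\wedge e_2\wedge\bar{e}_3$, so $\tau$ annihilates functions, $e_1$ and $e_2$, while $\tau e_3=t\,e_1\wedge e_2$. Hence $\|\tau u\|^2+\|\tau^{\star}u\|^2\leq t^2\,\|u\|^2$ for every $(1,\,0)$-form $u$.

The $e_j$ are eigenforms of $\Delta'+\Delta''$ with eigenvalues $0,\,0,\,t^2$. If $u=\sum f_je_j$ is orthogonal to them, each $f_j$ has mean zero, so
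$$\ip{(\Delta'+\Delta'')u}{u}\geq\|\bar\partial u\|^2=\sum\|\bar\partial f_j\|^2\geq\lambda\,\|u\|^2,$$
where $\lambda$ is the least positive eigenvalue of $\Delta''$ on functions for $\omega_1$. The last step uses that $\omega_t\leq\omega_1$ and that the ratio of the volume forms is constant. Therefore $\rho^{1,\,0}=t^2$ when $t^2\leq\lambda$, and the non-strict form of (\ref{eqn:hypothesis}) then holds in bidegree $(1,\,0)$. However, $\Delta''e_3=0$ and $\partial e_3\neq 0$. \hfill $\Box$

\section{SKT metrics with small torsion}\label{section:SKT}

This section is independent of \S\ref{section:E1}. We apply the spectral gap to the form $\omega$ itself, using two direct consequences of (\ref{eqn:commutation}). The second of them is a known identity (see e.g. [ZG26, Proposition 2.2]).

\begin{Lem}\label{Lem:SKT} Every SKT metric $\omega$ on a compact complex manifold satisfies
$$(i)\,\,(\Delta'+\Delta'')\,\omega=-2\,{\rm Re}\,(\tau^{\star}\partial\omega), \hspace{6ex} (ii)\,\,\|\bar\partial^{\star}\omega\|=\|\partial\omega\|.$$
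\end{Lem}

\noindent {\it Proof.} The first relation in (\ref{eqn:commutation}), applied to the constant function $1$, gives $\Lambda\partial\omega=-i\,\bar\partial^{\star}\omega$. The second one, applied to the $\bar\partial$-closed form $\partial\omega$, gives $(\partial^{\star}+\tau^{\star})\,\partial\omega=-i\,\bar\partial\Lambda\partial\omega$. Together, they yield
\begin{equation}\label{eqn:half-Laplacian}
\partial^{\star}\partial\omega+\bar\partial\bar\partial^{\star}\omega=-\tau^{\star}\partial\omega.
\end{equation}
Adding (\ref{eqn:half-Laplacian}) to its conjugate proves $(i)$.

Since $[\Lambda,\,L]=(n-k)\,{\rm Id}$ on $k$-forms, we have $\tau\omega=\Lambda L\,\partial\omega-n\,\partial\omega=L\Lambda\,\partial\omega-3\,\partial\omega$. Pairing (\ref{eqn:half-Laplacian}) with $\omega$, we get
$$\|\partial\omega\|^2+\|\bar\partial^{\star}\omega\|^2=-\ip{\partial\omega}{\tau\omega}=3\,\|\partial\omega\|^2-\|\Lambda\partial\omega\|^2=3\,\|\partial\omega\|^2-\|\bar\partial^{\star}\omega\|^2,$$
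which proves $(ii)$. \hfill $\Box$

\vspace{2ex}

\noindent {\it Proof of Theorem \ref{The:Kaehler}.} Put $P:=\Delta'+\Delta''$. As $\omega$ is real, $(ii)$ of Lemma \ref{Lem:SKT} gives $\ip{P\omega}{\omega}=2\,\|\partial\omega\|^2+2\,\|\bar\partial^{\star}\omega\|^2=4\,\|\partial\omega\|^2$. Every eigenvalue $\mu$ of $P$ on $(1,\,1)$-forms satisfies $\rho^{1,\,1}\mu\leq\mu^2$. Moreover, the squared operator norm of $\tau^{\star}$ on $(2,\,1)$-forms equals that of $\tau$ on $(1,\,1)$-forms, which is at most $C^{1,\,1}$. Hence, by $(i)$ of Lemma \ref{Lem:SKT},
$$4\,\rho^{1,\,1}\,\|\partial\omega\|^2=\rho^{1,\,1}\,\ip{P\omega}{\omega}\leq\|P\omega\|^2\leq 4\,\|\tau^{\star}\partial\omega\|^2\leq 4\,C^{1,\,1}\,\|\partial\omega\|^2.$$
Since $C^{1,\,1}<\rho^{1,\,1}$, we get $\partial\omega=0$, hence $d\omega=0$. \hfill $\Box$

\section{The Hodge isomorphism for $E_2$ and the foliated case}\label{section:E2}

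Nothing in this section is needed above. We include it because other results of [Pop16] also have short proofs.

\subsection{The pseudo-differential Laplacian}

Let $p''$ be the orthogonal projection onto $\Hc:=\bigoplus\Hc^{p,\,q}$. Popovici's operator is $\widetilde\Delta:=\partial p''\partial^{\star}+\partial^{\star}p''\partial+\Delta''$. Its kernel can be identified by linear algebra in $\Hc$. The device of realising each page of a spectral sequence inside the previous one is a familiar one (compare [For95] and [Pop19, \S 3]).

\begin{Prop}\label{Prop:Hodge} {\rm ([Pop16, Theorems 3.4 and 1.1])} In each bidegree, $u\mapsto[[u]_{\bar\partial}]_{d_1}$ is an isomorphism from $\ker\widetilde\Delta$ onto $E_2^{p,\,q}$. If $p''\partial=\partial p''$, then $E_2(X)=E_{\infty}(X)$.
\end{Prop}

\noindent {\it Proof.} For $u\in\Hc$, the harmonic representative of $d_1[u]_{\bar\partial}=[\partial u]_{\bar\partial}$ is $Du:=p''\partial u$. So $(E_1,\,d_1)$ is isomorphic to the finite-dimensional complex $(\Hc,\,D)$, in which the adjoint of $D$ is $D^{\star}=p''\partial^{\star}$. The identity
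$$\ip{\widetilde\Delta u}{u}=\|p''\partial^{\star}u\|^2+\|p''\partial u\|^2+\ip{\Delta''u}{u}$$
shows that $\ker\widetilde\Delta=\{u\in\Hc : Du=D^{\star}u=0\}$. This is the orthogonal complement of ${\rm Im}\,D$ in $\ker D$, which proves the first claim.

If $p''\partial=\partial p''$, every $u\in\ker\widetilde\Delta$ satisfies $\partial u=\partial p''u=Du=0$. All $E_2$-classes then have $d$-closed pure-type representatives, so $d_r=0$ for $r\geq 2$, as in \S\ref{section:review}(c). \hfill $\Box$

\vspace{2ex}

The further criterion [Pop16, Theorem 1.3] is obtained there by a short computation from this isomorphism and the Bochner--Kodaira--Nakano identity. We do not simplify that computation.

\subsection{Pairs of complementary foliations}

Let $T^{1,\,0}X=N\oplus F$ be a splitting into integrable holomorphic subbundles. It induces a bigrading on the $(k,\,0)$-forms, a splitting $\partial=\partial_N+\partial_F$, hence a spectral sequence, and Laplacians $\Delta'_N:=[\partial_N,\,\partial_N^{\star}]$ and $\Delta'_F:=[\partial_F,\,\partial_F^{\star}]$. Let $p'_F$ be the orthogonal projection onto $\ker\Delta'_F$. Theorem 1.4 of [Pop16] assumes that $[\partial_N,\,\partial_F^{\star}]=0$ and that $\ker\Delta'_N+\ker\Delta'_F$ is the whole space of forms in every bidegree. It concludes that $E_2=E_{\infty}$ and that each $E_2$-class has a unique representative in the kernel of $\widetilde{\Delta'}:=\partial_Np'_F\partial_N^{\star}+\partial_N^{\star}p'_F\partial_N+\Delta'_F$, which is finite-dimensional.

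\begin{Obs}\label{Obs:foliations} If every smooth function lies in $\ker\Delta'_N+\ker\Delta'_F$, then $N=0$ or $F=0$.
\end{Obs}

\noindent {\it Proof.} Every function is a sum $f+g$ with $\partial_Nf=0$ and $\partial_Fg=0$, so it is annihilated by $\partial_N\partial_F=-\partial_F\partial_N$. Suppose that both ranks are positive. Choose local product coordinates with $\partial/\partial z_1$ in $N$ and $\partial/\partial z_n$ in $F$. A smooth function $h$ on $X$ equal to $z_1z_n$ near a point satisfies $\partial_N\partial_Fh=dz_1\wedge dz_n\neq 0$ there, a contradiction. \hfill $\Box$

\vspace{2ex}

When $N=0$ or $F=0$, we have $\widetilde{\Delta'}=\Delta'$ and the double complex is a single row or column, so $E_2=E_{\infty}=H^{\bullet,\,0}_{\partial}(X,\,\C)$. Thus [Pop16, Theorem 1.4] follows from the classical Hodge theorem for $\Delta'$.

\vspace{4ex}

\noindent {\bf References}

\vspace{2ex}

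\noindent [Dem84]\, J.-P. Demailly --- {\it Sur l'identit\'e de Bochner-Kodaira-Nakano en g\'eom\'etrie hermitienne} --- S\'eminaire d'analyse Lelong--Dolbeault--Skoda 1983/1984, Lecture Notes in Math. {\bf 1198}, Springer (1986), 88--97.

\vspace{1ex}

\noindent [Dem97]\, J.-P. Demailly --- {\it Complex Analytic and Differential Geometry} --- online book, Institut Fourier, Grenoble.

\vspace{1ex}

\noindent [For95]\, R. Forman --- {\it Spectral Sequences and Adiabatic Limits} --- Comm. Math. Phys. {\bf 168} (1995), 57--116.

\vspace{1ex}

\noindent [KS23]\, H. Kasuya, J. Stelzig --- {\it Complex Non-K\"ahler Manifolds That Are Cohomologically Close to, or Far from, Being K\"ahler} --- arXiv:2303.03641.

\vspace{1ex}

\noindent [LUV22]\, A. Latorre, L. Ugarte, R. Villacampa --- {\it Fr\"olicher Spectral Sequence of Compact Complex Manifolds with Special Hermitian Metrics} --- arXiv:2207.14669.

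\vspace{1ex}

\noindent [Pop16]\, D. Popovici --- {\it Degeneration at $E_2$ of Certain Spectral Sequences} --- Internat. J. Math. {\bf 27} (2016), no. 14; arXiv:1601.04781. (Statements and numbering are quoted from the arXiv text of January 2016.)

\vspace{1ex}

\noindent [Pop19]\, D. Popovici --- {\it Adiabatic Limit and the Fr\"olicher Spectral Sequence} --- Pacific J. Math. {\bf 300} (2019), no. 1, 121--158; arXiv:1709.04332.

\vspace{1ex}

\noindent [Wil19]\, S. O. Wilson --- {\it Harmonic Symmetries for Hermitian Manifolds} --- arXiv:1906.02952.

\vspace{1ex}

\noindent [ZG26]\, D. Zhang, Y. Guo --- {\it On Pluriclosed Torsion-Critical Hermitian Metrics} --- arXiv:2611.23800.

\end{document}
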